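\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{thm}{Theorem}
\newenvironment{pfof}[1]
{\par\vskip2\parsep\noindent{\sc Proof of\ #1. }}{{\hfill $\Box$}
  \par\vskip2\parsep}

\title{Integrals, Homogeneity, and Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Holroyd--Liggett--Romik formula
$$\int_0^1\frac{-\log f(x)}{x}\,dx=\frac{\pi^2}{3ab},$$
in which $0<a<b$ and $f$ is the decreasing solution of $f^a-f^b=x^a-x^b$.
The graph of $f$ is a level curve of a symmetric homogeneous function, so
Euler's identity for such functions reduces the integral directly to
$\sum 1/n^2$. No substitution is made, and the curve is never parametrized.
\end{abstract}

\section{Introduction}

Fix real numbers $0<a<b$, and consider the decreasing map
$f:[0,1]\to[0,1]$ for which
\begin{equation}
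\label{deff}
f(x)^a-f(x)^b=x^a-x^b,\qquad 0\le x\le 1.
\end{equation}
Our purpose is a simpler proof of the main theorem of Holroyd, Liggett and
Romik \cite{hlr}.

\begin{thm}
\label{main}
Whenever $0<a<b$,
$$\int_0^1\frac{-\log f(x)}{x}\,dx=\frac{\pi^2}{3ab}.$$
\end{thm}

To see what $f$ is, put $\rho=(a/b)^{1/(b-a)}$. The function $x^a-x^b$ rises
strictly from $0$ on $[0,\rho]$ and falls strictly back to $0$ on
$[\rho,1]$. This forces $f(\rho)=\rho$. Being decreasing, $f$ must then send
each $x\ne\rho$ to the point on the other side of $\rho$ at which $x^a-x^b$
takes the same value. Thus $f$ restricts to a strictly decreasing involution
of $(0,1)$, and the region
$$D=\big\{(x,y)\in(0,1)^2: y>f(x)\big\}$$
is unchanged when $x$ and $y$ are exchanged.

\paragraph{Applications.}
For $a=k$ and $b=k+1$, Theorem \ref{main} supplies the constant in three
asymptotic results of \cite{hlr}. They concern runs of $k$ failures among
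independent events, partitions without $k$ consecutive parts, and threshold
growth models. We do not repeat those deductions.

\paragraph{Further integrals.}
The same argument gives the other integrals evaluated in \cite{hlr}. Write
$\tilde f$ for the decreasing map of $[0,1]$ to itself with
$\tilde f(x)\log\tilde f(x)=x\log x$. The next formula is obtained in
\cite{hlr} by letting $a/b\to1$; here no limit is needed.

\begin{thm}
\label{limit}
$$\int_0^1\frac{-\log\tilde f(x)}{x}\,dx=\frac{\pi^2}{3}.$$
\end{thm}

\begin{thm}
\label{pieces}
The contributions of $[0,\rho]$ and $[\rho,1]$ to the integral in Theorem
\ref{main} are respectively
$$\frac{\pi^2}{6ab}-\frac{(\log\rho)^2}{2}\qquad\text{and}\qquad
\frac{\pi^2}{6ab}+\frac{(\log\rho)^2}{2}.$$
For the integral in Theorem \ref{limit}, the contributions of $[0,e^{-1}]$
and $[e^{-1},1]$ are $\pi^2/6-1/2$ and $\pi^2/6+1/2$.
\end{thm}

\paragraph{Remarks.}
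Holroyd \cite{h} treated $a=2$, $b=3$ by means of an explicit formula for
$f$. The general proof in \cite{hlr} uses a series with gamma function
coefficients, analytic continuation, a binomial identity and the beta
integral.

The simplest earlier proof known to us, and the closest to ours, is that of
Andrews, Eriksson, Petrov and Romik \cite{aepr}. They write the integral as
$\iint_D dx\,dy/(xy)$. They then cut $D$ along the diagonal, substitute
$y=tx$ in one half, and solve (\ref{deff}) in the new variables to find the
boundary $x^{b-a}=(1-t^a)/(1-t^b)$ of the new domain. Integrating out $x$
leaves the elementary integral of $t^{-1}\log[(1-t^b)/(1-t^a)]$.

The double integral, the use of its symmetry, and that last elementary
integral all come from \cite{aepr}. What we remove is the work between them:
the cut, the change of variables, and the determination of a new domain. In
their place we apply Euler's identity to one increasing function $\psi$. The
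curve then enters only as the place where a boundary term vanishes. Since the
proof in \cite{aepr} is already short, the saving is one of steps rather than
pages. The two arguments are related: theirs integrates along the
trajectories of the vector field $x\partial_x+y\partial_y$, while ours amounts
to the divergence theorem for $\psi$ times that field.

The function $\psi$ is not new. It equals $(b-a)\log(E/\rho)$, where $E$ is
Stolarsky's mean \cite{s} with parameters $a,b$, and the integral form used
below is standard. We have not seen it applied to Theorem \ref{main}. Beyond
calculus and Tonelli's theorem, we assume only that
$\sum_{n\ge1}n^{-2}=\pi^2/6$.

\section{Integrals}

The first proof below is the whole argument for Theorem \ref{main}. The
other two are brief variations on it.

\begin{pfof}{Theorem \ref{main}}
For $x,y>0$ let
$$\psi(x,y)=\log\frac{x^b-y^b}{x^a-y^a}
=\log\bigg(\frac ba\int_0^1\big(sx^a+(1-s)y^a\big)^{b/a-1}\,ds\bigg).$$
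The second form covers $x=y$, and shows that $\psi$ is smooth and increasing
in each variable. By (\ref{deff}) and the value of $\rho$, we have
$\psi(x,f(x))=0$ for $0<x<1$. Differentiating
$\psi(\lambda x,\lambda y)=\psi(x,y)+(b-a)\log\lambda$ at $\lambda=1$ gives
Euler's identity
$$b-a=x\psi_x+y\psi_y.$$
Integrate this over $D$ against $dx\,dy/(xy)$. The two terms on the right
contribute equally, because $\psi$ and $D$ are symmetric. Hence
\begin{equation}
\label{key}
(b-a)\int_0^1\frac{-\log f(x)}{x}\,dx
=2\int_0^1\bigg(\int_{f(x)}^1\psi_y\,dy\bigg)\frac{dx}{x}
=2\int_0^1\psi(x,1)\,\frac{dx}{x}.
\end{equation}
Since $\psi(x,1)=\log(1-x^b)-\log(1-x^a)=\sum_{n\ge1}(x^{an}-x^{bn})/n$, the
right side is
$$2\sum_{n=1}^\infty\frac1n\Big(\frac1{an}-\frac1{bn}\Big)
=(b-a)\,\frac{\pi^2}{3ab}.$$
All the integrands and summands are non-negative, so Tonelli's theorem
justifies each interchange.
\end{pfof}

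\begin{pfof}{Theorem \ref{limit}}
The description of $f$ in the introduction applies to $\tilde f$, with
$-x\log x$ in place of $x^a-x^b$ and $e^{-1}$ in place of $\rho$. Now take
$$\psi(x,y)=\frac{x\log x-y\log y}{x-y}
=1+\int_0^1\log\big(sx+(1-s)y\big)\,ds.$$
This function is symmetric, smooth and increasing in each variable. It
satisfies $\psi(x,\tilde f(x))=0$ for $0<x<1$, and
$\psi(\lambda x,\lambda y)=\psi(x,y)+\log\lambda$. So (\ref{key}) holds with
$\tilde f$ for $f$ and $1$ for $b-a$, and its right side is
$$2\int_0^1\frac{-\log x}{1-x}\,dx
=2\sum_{n=1}^\infty\int_0^1(-\log x)\,x^{n-1}\,dx
=2\sum_{n=1}^\infty\frac1{n^2}=\frac{\pi^2}{3}.$$
\end{pfof}

\begin{pfof}{Theorem \ref{pieces}}
Let $I$ be the whole integral and $J$ the contribution of $[0,\rho]$. Up to a
null set, $D$ is the disjoint union of $D\cap\{x<\rho\}$, its mirror image
$D\cap\{y<\rho\}$, and the square $(\rho,1)^2$. Under $dx\,dy/(xy)$ these have
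measures $J$, $J$ and $(\log\rho)^2$. Thus $I=2J+(\log\rho)^2$, and Theorem
\ref{main} gives the stated values of $J$ and $I-J$. For $\tilde f$, replace
$\rho$ by $e^{-1}$ and use Theorem \ref{limit}.
\end{pfof}

\end{document}
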